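\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{Duality and injective modules over skew polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a field and $\alpha$ a $k$-algebra automorphism of $k[[X]]$. Brown, Carvalho and
Matczuk proved that $\widehat{S}=k[[X]][\theta;\alpha]$ has property $(\diamond)$: its simple
modules have locally Artinian injective hulls. We give a short, self-contained proof which
needs neither a classification of modules nor a factorisation of polynomials. The point is
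that a finitely generated essential extension of a simple module has a cyclic Matlis dual.
The argument applies to any automorphism of any commutative complete local Noetherian domain
of Krull dimension one.
\end{abstract}

\noindent{\it Keywords:} Injective module, Matlis duality, simple module, skew polynomial ring.
\medskip

\noindent 2020 {\it Mathematics Subject Classification.} 16D50, 16P40, 16S36

\section{Introduction}\label{intro}

\subsection{Motivating context}\label{context}
Over a commutative Noetherian ring, the injective hull of a simple module is Artinian, by a
theorem of Matlis \cite{Matlis}. Property $(\diamond)$ is a weak form of this conclusion for
an arbitrary Noetherian ring $S$. It asks that, for each simple $S$-module $V$ on either side,
the finitely generated submodules of the injective hull $E_S(V)$ be Artinian.

Brown, Carvalho and Matczuk have studied $(\diamond)$ for the rings $S=R[\theta;\alpha]$,
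where $R$ is commutative Noetherian, $\alpha\in\mathrm{Aut}(R)$ and
$\theta r=\alpha(r)\theta$. For primitive $S$ they showed that it holds if $R$ is Artinian,
and fails if $R$ contains an uncountable field and has Krull dimension at least 2
\cite[Theorem 5.4]{BCM}. In dimension one both outcomes occur. Property $(\diamond)$ can fail
for $R=k[X]_{\langle X\rangle}$ \cite[Theorem 1.2]{BCM3}, whereas for the completion of this
ring they proved:

\begin{theorem}[{\cite[Theorem 1.4]{BCM2}}]\label{main}
For every field $k$ and every $k$-algebra automorphism $\alpha$ of $k[[X]]$, the ring
$\widehat{S}=k[[X]][\theta;\alpha]$ has property $(\diamond)$.
\end{theorem}

The proof in \cite{BCM2}, the only earlier one we know of, has three stages when $\alpha$ has
infinite order. The simple and the 1-critical modules are classified in terms of irreducible
elements, using work of Bavula and Van Oystaeyen \cite{BVO}. A study of the extensions between
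these modules then turns $(\diamond)$ into a commutation condition on irreducible elements.
Finally, that condition is checked by a factorisation lemma of Hensel type. The purpose of
this note is to prove the theorem without any of these stages.

\subsection{$(\diamond)$ via duality}\label{method}
Let $R=k[[X]]$, with quotient field $Q$, and let $M$ be a finitely generated essential
extension of a simple right $\widehat{S}$-module $V$. Although $M$ need not be finitely
generated over $R$, it embeds as an $R$-module in a finite direct sum of copies of $Q$ and
$Q/R$. Since $R$ is complete, $M$ can therefore be recovered from its dual
$M^*=\Hom_R(M,Q/R)$. This dual is a left $\widehat{S}$-module, and \emph{any functional which
is non-zero on $V$ generates it}. So $M^*$ is Noetherian, and hence $M$ is Artinian.

The details are in \S\S\ref{background} and \ref{essential}. They do not depend on the order
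of $\alpha$, or on whether $V$ is faithful. The only results assumed are the Hilbert basis
theorem for skew polynomial rings, the injectivity of divisible modules over a principal
ideal domain, and the snake lemma. In \S\ref{further}, which is not needed for
Theorem~\ref{main}, we check that the same proof gives:

\begin{theorem}\label{general}
Let $R$ be a commutative complete local Noetherian domain of Krull dimension one, and let
$\alpha$ be any ring automorphism of $R$. Then $R[\theta;\alpha]$ has property $(\diamond)$.
\end{theorem}

\noindent Thus \cite[Question 3.4]{BCM3}, whose answer is negative in general, has a positive
answer for complete coefficient rings.

The duality we use is classical. The idea of deducing the descending chain condition from the
ascending chain condition on a dual module is taken from Matlis \cite{Matlis}. Matlis duality
has been used to pass between left and right modules by Sharp and Yoshino \cite{SY} for the
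Frobenius skew polynomial ring, and by Switala \cite{Switala} for rings of differential
operators. Lemma~\ref{reflexive} is a special case of the description of reflexive modules due
to Enochs and Z\"oschinger (see \cite{BEG}); we include its proof.

\section{Background results and notation}\label{background}

\subsection{Notation}\label{notation}
In \S\S\ref{background} and \ref{essential}, $R$ is a complete discrete valuation ring, for
instance $k[[X]]$, with maximal ideal $\m=XR$ and quotient field $Q$. We fix a ring
automorphism $\alpha$ of $R$ and put $S:=R[\theta;\alpha]$. This ring is left and right
Noetherian \cite[Theorem 1.2.9]{McCR}. Since $\alpha(\m)=\m$, we have $\m S=S\m$ and
$S/\m S\cong(R/\m)[\theta;\overline{\alpha}]$, where $\overline{\alpha}$ is the induced
automorphism.

Put $D:=Q/R$. This $R$-module is divisible, hence injective, and contains the copy $X^{-1}R/R$
of $R/\m$. The extension of $\alpha$ to $Q$ induces an additive bijection of $D$, also denoted
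by $\alpha$, such that
\begin{equation}\label{semilinear}
\alpha(dr)=\alpha(d)\alpha(r)\qquad(d\in D,\ r\in R).
\end{equation}

\subsection{Recap on Matlis duality}\label{duality}
For an $R$-module $M$, write $M^*:=\Hom_R(M,D)$. If $N$ is a submodule of $M$ and
$m\in M\setminus N$, then
\begin{equation}\label{separate}
\textit{there exists }\varphi\in M^*\textit{ with }\varphi(N)=0\textit{ and }\varphi(m)\neq0.
\end{equation}
Indeed, the non-zero cyclic module $(mR+N)/N$ maps onto $R/\m\subseteq D$, and this map
extends to $M/N$. In particular the evaluation map $M\to M^{**}$ is injective. When it is also
surjective, $M$ is called \emph{reflexive}.

\begin{lemma}\label{reflexive}
Let $M$ be an $R$-module and $N$ a submodule of $M$.
\begin{enumerate}
\item[(1)] $M$ is reflexive if and only if $N$ and $M/N$ are reflexive.
\item[(2)] $R$, $D$ and $Q$ are reflexive.
\item[(3)] If $\dim_Q(M\otimes_RQ)$ and $\dim_{R/\m}\Ann_M(\m)$ are finite, then $M$ is
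reflexive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $(-)^{**}$ is exact and the evaluation maps are injective. By the snake lemma,
the cokernels of the evaluation maps of $N$, $M$ and $M/N$ form a short exact sequence.

\medskip
\noindent(2) The module $D$ is the union of the submodules $\Ann_D(X^n)\cong R/X^nR$, and
these are preserved by every endomorphism. Hence $D^*=\varprojlim R/X^nR=R$, by completeness.
Also $R^*=D$. Both identifications come from the multiplication map $D\times R\to D$, so $R$
and $D$ are reflexive. Since $Q/R=D$, so is $Q$, by (1).

\medskip
\noindent(3) Call the two dimensions $a$ and $b$. Embed $\Ann_M(\m)$ in $D^b$, and extend this
embedding to a homomorphism $f:M\to D^b$. The kernel of
$$M\longrightarrow(M\otimes_RQ)\oplus D^b\;\cong\;Q^a\oplus D^b,\qquad
m\longmapsto(m\otimes1,\,f(m)),$$
is a torsion module with no non-zero element killed by $\m$, so it is zero. Now apply (1)
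and (2).
\end{proof}

\section{Essential extensions of simple $S$-modules}\label{essential}

\subsection{Finiteness of rank}\label{ranks}
The following lemma will supply both hypotheses of Lemma~\ref{reflexive}(3).

\begin{lemma}\label{rank}
Let $A$ be a commutative domain with quotient field $K$, let $\beta\in\mathrm{Aut}(A)$, and
put $B:=A[\theta;\beta]$. If $M$ is a finitely generated essential extension of a simple right
$B$-module, then $\dim_K(M\otimes_AK)<\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $mB\otimes_AK$ is finite dimensional for each non-zero $m\in M$. The
module $mB$ has a simple submodule. The right module $B$ has none, because
$0\neq z\theta B\subsetneq zB$ whenever $0\neq z\in B$. Therefore $mz=0$ for some non-zero
$z\in B$, say of degree $d$.

For $n\geq d$, the polynomial $z\theta^{n-d}$ has degree $n$ and kills $m$. Writing its
coefficients on the right, we find that $m\theta^na\in\sum_{i<n}m\theta^iA$ for some non-zero
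$a\in A$. By induction on $n$, the elements $m\theta^i\otimes1$ with $i<d$ span
$mB\otimes_AK$.
\end{proof}

\subsection{The dual module}\label{dual}
Let $M$ be a right $S$-module. For $\varphi\in M^*$ and $m\in M$ define
$$(\theta\varphi)(m)\;:=\;\alpha(\varphi(m\theta)).$$
The map $\theta\varphi$ is $R$-linear, by (\ref{semilinear}) and the relation
$r\theta=\theta\alpha^{-1}(r)$. Moreover (\ref{semilinear}) gives
$\theta(r\varphi)=\alpha(r)(\theta\varphi)$ for $r\in R$. So the $R$-module $M^*$ becomes a
left $S$-module. Here is the key step.

\begin{proposition}\label{cyclic}
Let $M$ be an essential extension of a simple right $S$-module $V$, and suppose that $M$ is
reflexive as an $R$-module. Then $M^*$ is a cyclic left $S$-module and $M$ is an Artinian
right $S$-module.
\end{proposition}

\begin{proof}
By (\ref{separate}) we can choose $\varphi\in M^*$ with $\varphi(V)\neq0$. Suppose that
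$S\varphi\neq M^*$. By (\ref{separate}) applied to $M^*$, some non-zero element of $M^{**}$
vanishes on $S\varphi$. As $M$ is reflexive, this element is evaluation at a non-zero
$m\in M$. Thus
$$\alpha^i(\varphi(m\theta^i))\;=\;(\theta^i\varphi)(m)\;=\;0\qquad\text{for all }i\geq0,$$
and so $\varphi$ vanishes on $\sum_im\theta^iR=mS$. But $mS$ contains $V$, since $V$ is simple
and essential. This contradiction shows that $M^*=S\varphi$.

It follows that $M^*$ is a Noetherian $S$-module. For each $S$-submodule $N$ of $M$, the set
$N^\perp:=\{\psi\in M^*:\psi(N)=0\}$ is an $S$-submodule of $M^*$. By (\ref{separate}), the
map $N\mapsto N^\perp$ turns strictly descending chains into strictly ascending ones. Hence
$M$ is Artinian.
\end{proof}

\subsection{Proof of $(\diamond)$ for $S$}\label{outcome}
Theorem~\ref{main} is the case $R=k[[X]]$ of the next result.

\begin{theorem}\label{dvr}
The ring $S$ of \S\ref{notation} has property $(\diamond)$.
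\end{theorem}

\begin{proof}
Let $V$ be a simple right $S$-module and $M$ a non-zero finitely generated submodule of
$E_S(V)$, so that $M$ is an essential extension of $V$. Since $\m S=S\m$ and $S$ is
Noetherian, $\Ann_M(\m)$ is a finitely generated module over
$S/\m S\cong(R/\m)[\theta;\overline{\alpha}]$. It is either zero or an essential extension of
$V$. Applying Lemma~\ref{rank} with $A=R$ and with $A=R/\m$, we obtain
$$\dim_Q(M\otimes_RQ)<\infty\qquad\text{and}\qquad\dim_{R/\m}\Ann_M(\m)<\infty.$$
So $M$ is reflexive by Lemma~\ref{reflexive}(3), and Artinian by Proposition~\ref{cyclic}.
Left modules are covered as well, because $S^{\mathrm{op}}\cong R[\theta;\alpha^{-1}]$.
\end{proof}

\begin{remark}
Completeness was used just once, for the equality $D^*=R$ in Lemma~\ref{reflexive}(2). By
\cite[Theorem 1.2]{BCM3} it cannot be omitted from Theorem~\ref{dvr}.
\end{remark}

\section{Complete local domains of Krull dimension one}\label{further}

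Now let $R$ and $\alpha$ be as in Theorem~\ref{general}. Write $\m$ for the maximal ideal of
$R$ and $Q$ for its quotient field, and take $D:=E_R(R/\m)$. We need one standard fact
\cite[Theorem 3.7]{Matlis}: for a commutative complete local Noetherian ring $R$, the natural
map $R\to\Hom_R(D,D)$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{general}]
Since $D$ is injective and contains $R/\m$, statement (\ref{separate}) and
Lemma~\ref{reflexive}(1) hold as before. By the fact just quoted, $R$ and $D$ are reflexive.
The argument of \S\S\ref{background} and \ref{essential} used the valuation hypothesis only
for these statements and the following three, which we now verify.

\medskip
\noindent(a) \emph{There is an additive bijection of $D$ satisfying (\ref{semilinear}).}
Let $D_\alpha$ denote $D$ with the action $d\cdot r:=d\alpha(r)$. This is again an injective
hull of the unique simple $R$-module, so there is an isomorphism $D\to D_\alpha$. It is the
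required bijection.

\medskip
\noindent(b) \emph{A non-zero torsion $R$-module has a non-zero element killed by $\m$.}
This holds because every non-zero ideal of $R$ contains a power of $\m$.

\medskip
\noindent(c) \emph{$Q$ is reflexive.}
Choose $0\neq x\in\m$. The module $\Ann_{Q/R}(\m)$ lies in the Noetherian module $x^{-1}R/R$,
so it has finite dimension $b$ over $R/\m$. An embedding of it in $D^b$ extends to a map
$Q/R\to D^b$, which is injective by (b). By Lemma~\ref{reflexive}(1), $Q/R$ is reflexive, and
hence so is $Q$.

\medskip
The proofs of Lemma~\ref{reflexive}(3), Proposition~\ref{cyclic} and Theorem~\ref{dvr} now
apply word for word.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BVO} V. Bavula and F. Van Oystaeyen,
\emph{The simple modules of certain generalized crossed products},
J. Algebra \textbf{194} (1997), 521--566.

\bibitem{BEG} R. G. Belshoff, E. E. Enochs and J. R. Garc\'{\i}a Rozas,
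\emph{Generalized Matlis duality},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1307--1312.

\bibitem{BCM} K. Brown, P. A. A. B. Carvalho and J. Matczuk,
\emph{Simple modules and their essential extensions for skew polynomial rings},
Math. Z. \textbf{291} (2019), 877--903.

\bibitem{BCM2} K. Brown, P. A. A. B. Carvalho and J. Matczuk,
\emph{Critical and injective modules over skew polynomial rings},
arXiv:2206.10872 (2022).

\bibitem{BCM3} K. Brown, P. A. A. B. Carvalho and J. Matczuk,
\emph{Property $(\diamond)$ for Ore extensions of small Krull dimension},
arXiv:2403.09239 (2024).

\bibitem{Matlis} E. Matlis,
\emph{Injective modules over Noetherian rings},
Pacific J. Math. \textbf{8} (1958), 511--528.

\bibitem{McCR} J. C. McConnell and J. C. Robson,
\emph{Noncommutative Noetherian Rings}, revised edition,
Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{SY} R. Y. Sharp and Y. Yoshino,
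\emph{Right and left modules over the Frobenius skew polynomial ring in the $F$-finite case},
arXiv:1008.3763 (2010).

\bibitem{Switala} N. Switala,
\emph{On the de Rham homology and cohomology of a complete local ring in equicharacteristic
zero}, arXiv:1603.09743 (2016).

\end{thebibliography}
\end{document}
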